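# Ising field theory as the scaling limit of a driven-dissipative quantum lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dissipative Ising model on a square lattice with $n$ independently decaying spins per site. We prove that, near the liquid-gas critical point and for $n\to\infty$, the magnetization in the exact steady state converges to the Euclidean $\Phi^4_2$ field. Its two-time correlations become those of a reversible Langevin equation. A truncated Wigner approximation reproduces both at the same microscopic parameters, with error $O(n^{-1/4+\delta})$ for every $\delta>0$. The critical region is displaced from the mean-field critical point by explicit terms of order $\ln n/n$.

---

Critical points of open quantum systems are widely expected to be described by classical field theories in thermal equilibrium. Here, we derive such a description from the master equation of a two-dimensional spin system, and we bound the error of a semiclassical simulation in its critical steady state.

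The standard example is the transverse-field Ising model with spontaneous decay. Ising criticality has been predicted for it, and for related models, by mean-field and field-theoretical arguments [1,2]. Singh and Weimer [3] supported this prediction numerically with a quantum-jump version of the discrete truncated Wigner approximation (TWA), and argued that quantum fluctuations are irrelevant at the transition. The TWA for open spin systems has since been refined [4] and derived from formal expansions for large spins and ensembles [5]. Its accuracy is assessed by numerical benchmarks, although the universality class found with a trajectory method can depend on the truncation [6]. Exact results exist for infinite-range interactions [7] and for sufficiently strong noise [8]. The $\Phi^4_2$ theory has been derived rigorously from classical reversible models [9] and from quantum Gibbs states [10], where the stationary state is explicit. We know of no such derivation for the dissipative Ising model, and of no error bound for a TWA in a critical steady state of a lattice.

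In this Letter, we obtain both for large $n$ in a family of models whose $n=1$ member is the model of Ref. [3]. Drive, interaction and decay remain comparable, and no dephasing is added. The results reach the length and time scales on which fluctuations are non-Gaussian. The proofs are in the Supplemental Material.

*Model and truncated Wigner approximation.—* Let $n$ be a perfect square and $\varepsilon=n^{-1/2}$. We take a periodic $L\times L$ lattice with $L=\ell/\varepsilon$, where $\ell$ is a fixed positive integer. Site $i$ carries $n$ spins with average $\hat M_i=n^{-1}\sum_a\hat\sigma_{i,a}$, and

$$\hat H=\frac{gn}{2}\sum_i\hat M^x_i+\frac{Vn}{4}\sum_{\langle ij\rangle}\hat M^z_i\hat M^z_j .\tag{1}$$

Each spin has its own jump operator $\hat\sigma^-_{i,a}$ with unit rate. We write $\mathcal L^\dagger$ for the Lindblad generator in the Heisenberg picture. Let $K$ be the average over the four neighbors and $\Delta=K-1$. Then $\mathcal L^\dagger\hat M=f(\hat M)$, where

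$$\begin{aligned}f^x&=-2V(KM^z)M^y-M^x/2,\\ f^y&=2V(KM^z)M^x-gM^z-M^y/2,\\ f^z&=gM^y-1-M^z.\end{aligned}\tag{2}$$

The mean-field critical point is $g_*=2$, $V_*=3\sqrt3/4$, with fixed point $M_*=(1/\sqrt3,\,1/3,\,-1/3)$.

As the TWA we use the Itô equation for collective variables known from optical bistability [11],

$$dM_i=f_i\,dt+\varepsilon D(M_i)^{1/2}dW_i,\qquad D=\begin{pmatrix}1&0&M^x\\0&1&M^y\\M^x&M^y&2+2M^z\end{pmatrix}.\tag{3}$$

The matrix $D(M_*)$ is positive definite. We keep $D^{1/2}$ near $M_*$ and cut it off smoothly so that it vanishes for $|M_i|\ge2$. The state space is then the invariant set on which all $|M_i|\le 2$.

We parametrize the critical region by a temperature-like variable $\theta$ and a field $h$:

$$g=2+\frac{3\mu+g_1}{n}+\frac{9h}{2n^{3/2}},\qquad V=\frac{3\sqrt3}{4}+\frac{\frac{3\sqrt3}{2}\mu+V_1}{n},\qquad \mu=\frac{3\ln n}{2\pi}+\theta .\tag{4}$$

The absolute constants $g_1,V_1$ are fixed by Eqs. (S10) and (S14).

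For a smooth, possibly vector-valued function $\omega$ on the torus of side $\ell$, define the commuting observables

$$\hat\Phi=\varepsilon\sum_i\omega(\varepsilon i)\,(\hat M_i^z+1/3).$$

Let $G_1,G_2$ be smooth real functions whose derivatives grow at most polynomially. For any steady state $\rho$, set

$$\mathcal C(t)=\mathrm{Tr}\big[\rho\,G_1(\hat\Phi)\,e^{nt\mathcal L^\dagger}G_2(\hat\Phi)\big].\tag{5}$$

The case $t=0$ contains all moments and the characteristic function of $\hat\Phi$.

*Benchmark against the master equation.—* Let $\mathcal C_{\rm TWA}(t)$ be the analogue of Eq. (5) for any stationary solution of Eq. (3).

**Theorem 1.** Fix $\ell,\theta,h,\omega,G_1,G_2$, $t\ge0$ and $\delta>0$. At the parameters (4),

$$|\mathcal C(t)-\mathcal C_{\rm TWA}(t)|\le Cn^{-1/4+\delta},$$

with $C$ independent of $n$.

The critical region has width $n^{-1}$ in one direction and $n^{-3/2}$ in the other. The TWA needs no retuning on either scale.

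*Universality of the critical point.—* Consider the scalar lattice measure $\nu\propto e^{-9\mathcal F/2}$, with

$$\mathcal F=\frac18\sum_{\langle ij\rangle}(\varphi_i-\varphi_j)^2+\varepsilon^2\sum_iU(\varphi_i),\qquad U(s)=\frac9{16}s^4-\frac\mu2s^2-hs.\tag{6}$$

For $\kappa\in[-1,1]$, let $\lambda(\kappa)$ be the unique real root of

$$\lambda^3+2\lambda^2+(6-3\kappa)\lambda+3(1-\kappa)=0.\tag{7}$$

The mobility $m(\kappa)=\lambda(\kappa)/(\kappa-1)$ is analytic and positive, with $m(1)=1$. The model A equation

$$d\varphi=m(K)\,[\Delta\varphi-\varepsilon^2U'(\varphi)]\,dt+\tfrac23m(K)^{1/2}dW\tag{8}$$

is reversible with respect to $\nu$. Put $\Phi(\varphi)=\varepsilon^2\sum_i\omega(\varepsilon i)\varphi_i$, and let $\mathcal C_{\rm A}(t)$ be the stationary average of $G_1(\Phi(\varphi_0))G_2(\Phi(\varphi_{nt}))$.

**Theorem 2.** Under the assumptions of Theorem 1, both $\mathcal C(t)$ and $\mathcal C_{\rm TWA}(t)$ equal $\mathcal C_{\rm A}(t)+O(n^{-1/4+\delta})$.

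In terms of $\phi=3\varphi/\sqrt8$, the measure $\nu$ is the standard lattice regularization of the action

$$\int\Big[\tfrac12|\nabla\phi|^2+2:\!\phi^4\!:-\,2\theta:\!\phi^2\!:-\,3\sqrt2\,h\phi\Big]\,d^2x,\tag{9}$$

with Wick constant $\ln n/4\pi$. It converges, with all moments, to the $\Phi^4_2$ measure on the torus [12,13]. By Theorem 2, so does the magnetization of the quantum steady state. Detailed balance and, at $h=0$, the symmetry $\phi\to-\phi$ therefore emerge in the limit.

**Corollary.** For $h\ne0$, the limit

$$\mathsf M(\theta,h)=\lim_{\ell\to\infty}\lim_{n\to\infty}\frac{\sqrt n}{L^2}\sum_i\big(\mathrm{Tr}\,\rho\hat M^z_i+1/3\big)$$

exists and is odd and analytic in $h$. There is a finite $\theta_c$ such that $\mathsf M(\theta,0^+)$ vanishes for $\theta<\theta_c$ and is positive for $\theta>\theta_c$.

Indeed, the inner limit is proportional to the $h$-derivative of the periodic $\Phi^4_2$ pressure. This pressure is convex and has a limit independent of the standard boundary conditions [12]. The limit is analytic for $h\neq0$ [14], so the derivatives converge there. The spontaneous magnetization is monotone in $\theta$ by Griffiths' inequality. It is zero for very negative $\theta$ and positive for large $\theta$ [13,15].

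In this order of limits, there is thus a first-order line ending at

$$g_c=2+\frac{9}{2\pi}\frac{\ln n}{n}+O(n^{-1}),\qquad V_c=\frac{3\sqrt3}{4}+\frac{9\sqrt3}{4\pi}\frac{\ln n}{n}+O(n^{-1}).\tag{10}$$

The proof represents $\rho$ by a positive distribution on the discrete phase space [16], which is stationary for a generator with signed rates. The key observation is that the critical Bloch equations obey an exact local energy identity. This identity controls the steady state without an explicit formula for it. The remaining steps adapt known tools: amplitude-dependent smoothing [17], perturbed test functions [18] and Stein's generator method [19].

*Conclusions and outlook.—* We have derived the field theory of the two-dimensional Ising class, and its relaxational dynamics, from a driven-dissipative master equation. We have also shown that a TWA is asymptotically exact in the critical region. The results do not cover $n=1$, the quantum-jump algorithm of Ref. [3], or infinite volume at fixed $n$. They identify the scaling limit but do not compute its exponents. In the order of limits above, the values $\gamma=7/4$ and $\nu=1$ supported by Ref. [3] become a question about the equilibrium theory (9) alone.

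---

# Supplemental Material

Constants $C,c>0$ are independent of $n$, which is taken large. Following Ref. [20], we write $Z\prec a$ or $Z=O_\prec(a)$ if $\|Z\|_{L^p}\le C_{p,\delta}\,n^\delta a$ for all $p<\infty$ and $\delta>0$, uniformly in sites and times. This relation is compatible with products, summable linear combinations and maxima over sites. We use

$$X=(M-M_*)/\varepsilon .$$

A colon denotes contraction over all site and component indices.

## Exact representation on the discrete phase space

Let $r_\alpha$ run over $(1,1,1)$, $(-1,-1,1)$, $(1,-1,-1)$, $(-1,1,-1)$. Measure every spin with the positive operators $\Pi_\alpha=(1+r_\alpha\cdot\hat\sigma/\sqrt3)/4$, and record $s=\sqrt3\,r_\alpha$. Let $M_i$ be the mean outcome at site $i$, and let $\mathbb E$ be the average over outcomes in the state $\rho$.

The map $\mathrm{Op}(F)=\sum_{\boldsymbol\alpha}F(\boldsymbol\alpha)\bigotimes\Pi_{\alpha}$ is a unital, completely positive bijection from functions to operators. It satisfies $\mathrm{Op}(s)=\hat\sigma$. Define $\mathcal G=\mathrm{Op}^{-1}\mathcal L^\dagger\,\mathrm{Op}$. Stationarity of $\rho$ gives $\mathbb E\,\mathcal GF=0$ for every $F$.

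One-spin terms of $\mathcal G$ are real $4\times4$ matrices with zero row sums. Two-spin terms are $V/n$ times $16\times16$ matrices of the same kind. The occupation fractions of the four phase points at site $i$ are affine in $M_i$. Hence

$$\mathcal GF(X)=n\sum_\zeta c_\zeta(M)\,[F(X+\varepsilon\zeta)-F(X)].\tag{S1}$$

Here $\zeta$ runs over a fixed finite set of vectors on each edge. The $c_\zeta$ are bounded polynomials in the variables of that edge, and they may be negative.

Since $f$ is affine in each site variable separately, $\mathcal GX=f/\varepsilon$. Moreover,

$$\mathrm{Op}(X_i^aX_j^b)=\tfrac12\{\hat X_i^a,\hat X_j^b\}+\delta_{ij}\Lambda^{ab}(\hat M_i),$$

where $\Lambda^{aa}=2$ and $\Lambda^{xy}=\sqrt3M^z$, and cyclically. The matrix $\Lambda(M_*)$ is diagonally dominant, hence positive. On symmetrized products, $\mathcal L^\dagger$ obeys the product rule up to the additional term $\delta_{ij}D(\hat M_i)$. Therefore $\Gamma=\sum_\zeta c_\zeta\,\zeta\zeta^T$ is

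$$\Gamma=D+\partial\Lambda[f]-(\partial f)\Lambda-\Lambda(\partial f)^T,\tag{S2}$$

with $D$ and $\Lambda$ diagonal in the site index.

For the TWA, $\mathcal G$ denotes the generator of Eq. (3), $\mathbb E$ is a stationary law, and $\Gamma=D$ near $M_*$. All estimates below hold in both cases, with Itô's formula replacing Taylor's formula for the TWA.

We say that a scalar function $Z$ has *noise size* $w$ if $\sum_\zeta|Z(X+\varepsilon\zeta)-Z(X)|^2\le\varepsilon^2w^2$ on the state space. For the TWA we require $|\partial Z|\le w$ instead. For even $p$, Taylor's formula gives

$$|\mathcal GZ^p-pZ^{p-1}\mathcal GZ|\le C_pw^2(|Z|+\varepsilon w)^{p-2}.\tag{S3}$$

This bound does not depend on the signs of the rates.

**Lemma 1.** Let $Z_t$, $0\le t\le T$, have noise size $w_t$ and satisfy $\mathcal GZ_t=\partial_tZ_t+\mathcal R_t$. For even $p$,

$$\|Z_0\|_p\le C_p\Big[\|Z_T\|_p+\int_0^T\|\mathcal R_t\|_p\,dt+\Big(\int_0^Tw_t^2\,dt\Big)^{1/2}+\varepsilon\sup_tw_t\Big].$$

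*Proof.* Put $q=\sup_t\|Z_t\|_p+\varepsilon\sup_t w_t$. Stationarity, (S3) and Hölder's inequality give

$$|\partial_t\mathbb EZ_t^p|\le C_p\big(q^{p-1}\|\mathcal R_t\|_p+q^{p-2}w_t^2\big).$$

Integrate from $t$ to $T$, take the supremum over $t$, and apply Young's inequality. ∎

## Energy identity of the critical Bloch equations

Introduce the coordinates

$$z=M^z+\tfrac13,\qquad u+iv=e^{-5\pi i/6}\big[(M^x-M^x_*)+i(M^y-M^y_*)\big],$$

and put $y=u-z$ and $J=3\sqrt3/2$. At $(g_*,V_*)$, the flow $\dot M=f$ reads

$$\begin{aligned}\dot u&=-\tfrac12y+\tfrac{\sqrt3}2v+\tfrac32\Delta z-J(Kz)v,\\ \dot v&=-\tfrac{\sqrt3}2y-\tfrac12v-\tfrac{\sqrt3}2\Delta z+J(Kz)u,\\ \dot z&=y-\sqrt3v.\end{aligned}\tag{S4}$$

**Lemma 2.** $X\prec\varepsilon^{-5/6}$.

*Proof.* Let $|\nabla z|_i^2=\sum_jK_{ij}(z_j-z_i)^2$, which is at least $(\Delta z)_i^2$. Define

$$e_0=u^2+v^2+\tfrac12z^2+\tfrac14|\nabla z|^2,\qquad d=y^2+v^2+|\nabla z|^2 .$$

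The nonlinear terms of (S4) cancel in $\dot e_0$. Using $2z\Delta z=\Delta(z^2)-|\nabla z|^2$, we find at each site $i$

$$\dot e_0=-(y-\Delta z)^2-v^2+(\Delta z)^2-\tfrac32|\nabla z|^2+\tfrac32\Delta(z^2)+\sum_j\mathcal J_{ij}.\tag{S5}$$

The current $\mathcal J_{ij}=\frac12K_{ij}(z_j-z_i)(\dot z_i+\dot z_j)$ is antisymmetric, and $|\mathcal J_{ij}|\le C(d_i+d_j)$.

Because $M$ is bounded,

$$\tfrac{d}{dt}(z^2v)\ge Jz^4-Cz^2\sqrt d-Cd\ge z^4-Cd.$$

For a small fixed $\beta>0$, the density $e=e_0-\beta z^2v$ is thus comparable to $e_0$ and satisfies

$$\dot e\le-c(d+e^2)+\tfrac32\Delta(z^2)+\sum_j\mathcal J_{ij},\qquad |\tfrac32z^2-e|\le C\sqrt{ed}.$$

Let $R=\varepsilon^{-1/6}$, and let $\Theta(j)\propto\exp(-\sqrt{1+|j|^2/R^2})$ be normalized and periodized. Its first and second differences are bounded by $C\Theta/R$ and $C\Theta/R^2$. For $\mathcal E=\Theta*e$, summation by parts and then the inequalities of Young and Jensen give

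$$\dot{\mathcal E}\le\Delta\mathcal E+\Theta*\big[-c(d+e^2)+CR^{-1}d+CR^{-2}\sqrt{ed}\,\big]\le\Delta\mathcal E-c\,\mathcal E^2+CR^{-8}.$$

At the parameters (4), $\mathcal G\mathcal E=\dot{\mathcal E}+O(\varepsilon^2\ln n)$, and $\mathcal E_i$ has noise size $C\varepsilon$. Apply stationarity and (S3) to $\sum_i\mathcal E_i^p$. Since $\sum_i\mathcal E_i^{p-1}(\Delta\mathcal E)_i\le0$,

$$\sum_i\mathbb E\,\mathcal E_i^{p+1}\le C_p\sum_i\mathbb E\big[\varepsilon^{4/3}\mathcal E_i^{p-1}+\varepsilon^2(\mathcal E_i+\varepsilon^2)^{p-2}\big].$$

Young's inequality, with $p$ arbitrarily large, gives $\mathcal E\prec\varepsilon^{2/3}$. Hence $|M_i-M_*|^2\le CR^2\mathcal E_i\prec\varepsilon^{1/3}$. ∎

## Slow mode and quadratic normal form

Let $A=A(K)$ and $B$ be the linear and quadratic parts of (S4). Put $\vartheta=n(g-g_*,V-V_*)=O(\ln n)$ and $f_\vartheta=\vartheta_g\partial_gf+\vartheta_V\partial_Vf$. Then

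$$\mathcal GX=AX+\varepsilon B(X)+\varepsilon f_\vartheta(M_*+\varepsilon X).\tag{S6}$$

The characteristic polynomial of $A(\kappa)$ is (7). It is strictly increasing on the real line, equals $-2$ at $\lambda=-1$, and is nonnegative at $\lambda=0$. So its real root is simple, lies in $(-1,0]$, and vanishes only at $\kappa=1$. The other two roots have real part below $-1/2$.

Let $\xi(\kappa)$ and $\eta(\kappa)$ be right and left eigenvectors for $\lambda(\kappa)$, with $\eta\cdot\xi=1$. Without an argument, they denote the values at $\kappa=1$. In the coordinates $(u,v,z)$ these are

$$\xi=(1,0,1),\qquad\eta=(2/3,\,0,\,1/3).$$

Let $\Gamma_*$ be the value of $\Gamma$ at $(M_*,g_*,V_*)$. It equals $D-A\Lambda-\Lambda A^T$ in the quantum case and $D$ for the TWA. In both cases $\eta(\kappa)^T\Gamma_*(\kappa)\eta(\kappa)$ is positive, because $\lambda\le0$. At $\kappa=1$ it equals $\eta^TD\eta=4/9$. We can therefore normalize the eigenvectors analytically so that

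$$\eta(\kappa)^T\Gamma_*(\kappa)\,\eta(\kappa)=\tfrac49m(\kappa).\tag{S7}$$

Define the slow field $\varphi=\eta(K)\cdot X$, the fast field $Y=X-\xi(K)\varphi$, and $P_t=e^{t\lambda(K)}$.

The symbol of $\lambda(K)$ is smooth, vanishes quadratically at zero momentum, and is negative elsewhere. Integration by parts in Fourier space gives, on $\mathbb Z^2$ and for all $k,q$,

$$|\nabla^kP_t(j)|\le C(1+t)^{-1-k/2}\big(1+|j|/\sqrt{1+t}\big)^{-q}.\tag{S8}$$

Kernels on the torus are obtained by periodization.

We call a translation-covariant polynomial map of fields *local* if its coefficient kernels on $\mathbb Z^2$ are summable with weight $(1+\sum_a|j_a|)^{3/2}$. Analytic functions of $K$ are local, and locality is preserved by products and compositions. The difference $e^{tA}-\xi(K)P_t\eta(K)^T$ has weighted norm $O(e^{-t/3})$.

**Lemma 3.** There is an $n$-independent local quadratic map $\chi$ with

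$$\partial\chi(X)[AX]=-\eta\cdot B(X)=\sqrt3\,(KX^z)X^v .$$

*Proof.* Since $\xi^v(1)=0$, on $X=\xi(K)\varphi$ the right side equals $\alpha\varphi\lambda(K)\varphi$ for some constant $\alpha$, up to terms containing two factors of $\Delta$. Put $q(X)=-\eta\cdot B(X)-\alpha\varphi\lambda(K)\varphi$. By (S8), $q(e^{tA}X)$ has weighted norm $O((1+t)^{-2+3/4})$, which is integrable. Take

$$\chi=\tfrac\alpha2\varphi^2-\int_0^\infty q(e^{tA}X)\,dt .\qquad∎$$

We use the same $\chi$ for the quantum model and for the TWA.

On constant fields, differentiating Lemma 3 at $X=\xi$ gives $\partial\chi(\xi)[AZ]=\sqrt3Z^v$. Solving $AZ=k$ with (S4) yields

$$\partial\chi(\xi)[k]=-\tfrac{\sqrt3}2k^v-\tfrac34k^z\qquad\text{whenever }\eta\cdot k=0.\tag{S9}$$

As $B(\xi)=(0,J,0)$, the local cubic map $N_3(X)=\partial\chi(X)[B(X)]$ satisfies

$$N_3(\xi)=-9/4.$$

The parameters enter through two linear forms,

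$$\begin{aligned}I_0(\vartheta)&=\eta\cdot f_\vartheta(M_*)=\tfrac29\big(\vartheta_g-2\vartheta_V/\sqrt3\big),\\ I_1(\vartheta)&=\eta\cdot\partial f_\vartheta(M_*)[\xi]+\partial\chi(\xi)[f_\vartheta(M_*)].\end{aligned}$$

For $\vartheta=(1,\sqrt3/2)$, we have $f_\vartheta(M_*)=(-1/6,-\sqrt3/18,1/3)$ in the coordinates $(u,v,z)$. Then $I_0=0$ and, by (S9), $I_1=\frac12-\frac16=\frac13$. In particular, the two forms are independent. Our first condition on $(g_1,V_1)$ is

$$I_0(g_1,V_1)=-\tfrac12\Gamma_*:\partial^2\chi,\tag{S10}$$

with the contraction taken on $\mathbb Z^2$.

Set $\psi=\varphi+\varepsilon\chi(X)$. Since $\chi$ is quadratic, $\mathcal G\chi=\partial\chi[\mathcal GX]+\frac12\Gamma:\partial^2\chi$ holds exactly. Periodization changes the last term by $O(L^{-3/2})$. Equations (4), (S6), (S10) and Lemma 3 now give

$$\mathcal G\psi=\lambda(K)\psi+\varepsilon\Delta Q(X)+\varepsilon^2[h+N_1(X)+N_3(X)]+O\big(\varepsilon^{5/2}+\varepsilon^3\ln n\,\|X\|_\infty^2\big).\tag{S11}$$

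Here $\Delta Q=(\eta(K)-\eta)\cdot B-\lambda(K)\chi$, with $Q$ local and quadratic. The linear map

$$N_1(X)=\eta(K)\cdot\partial f_\vartheta(M_*)[X]+\partial\chi(X)[f_\vartheta(M_*)]+\tfrac12\partial\Gamma_*[X]:\partial^2\chi$$

is local with norm $O(\ln n)$. The symbol $\partial\Gamma_*$ denotes the $M$-derivative of $\Gamma$ at the critical point.

## Size of the critical fluctuations

**Lemma 4.** $X\prec1$.

*Proof.* Suppose $X\prec a$ with $1\le a\le\varepsilon^{-5/6}$. We show that $X\prec a^{59/60}$. Iterating from Lemma 2 then proves the claim.

*Fast modes.* Lemma 1, applied to the components of $e^{tA}Y$, gives $Y\prec1+\varepsilon a^2$.

*Increments.* Since $\varepsilon X$ is bounded, $\sum_jk_j\psi_j$ has noise size $C\|k\|_2$. Apply Lemma 1 to $Z_t=(P_t\psi)_i-(P_t\psi)_j$ with $T=(\varepsilon a)^{-2}$. By (S8) and (S11),

$$w_t^2\le\frac C{1+t},\qquad\mathcal R_t\prec\frac{\varepsilon a^2}{1+t}+\frac{\varepsilon^2a^3|i-j|}{\sqrt{1+t}},\qquad Z_T\prec\varepsilon a^2|i-j| .$$

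Hence $\psi_i-\psi_j\prec1+\varepsilon a^2|i-j|$. Combined with the bound on $Y$, this yields

$$X_j-\xi\psi_i\prec1+\varepsilon a^2(1+|i-j|).\tag{S12}$$

*Smoothed field.* Now take $T=\varepsilon^{-2}a^{-21/10}$ and $\bar\psi=P_T\psi$. Since $\varepsilon\le a^{-6/5}$, we have $T\ge a^{3/10}$. The kernel $P_T$ has sum one and absolute first moment $O(\sqrt T)$, and $\varepsilon a^2\sqrt T=a^{19/20}$. So (S12) gives

$$X-\xi\bar\psi\prec a^{19/20},\qquad P_TN_3(X)=-\tfrac94\bar\psi^3+O_\prec(a^{59/20}).$$

Furthermore,

$$(\lambda(K)-\Delta)\bar\psi\prec aT^{-2}\le\varepsilon^2a^{14/5},\qquad \varepsilon\Delta P_TQ\prec\varepsilon a^2/T\le\varepsilon^2a^{29/10}.$$

Equation (S11) therefore becomes

$$\mathcal G\bar\psi=\Delta\bar\psi-\tfrac94\varepsilon^2\bar\psi^3+O_\prec(\varepsilon^2a^{59/20}).$$

The squared noise size of $\bar\psi_i$ is $C/T=C\varepsilon^2a^{21/10}$. Apply stationarity to $\sum_i\bar\psi_i^p$ and drop the nonpositive Laplacian term:

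$$\sum_i\mathbb E\bar\psi_i^{p+2}\le C_p\sum_i\mathbb E\big[|\bar\psi_i|^{p-1}O_\prec(a^{59/20})+a^{21/10}(|\bar\psi_i|+1)^{p-2}\big].$$

Young's inequality gives $\bar\psi\prec a^{59/60}$, and hence $X\prec a^{59/60}$. ∎

## Cubic normal form and the constants $g_1,V_1$

Let $\mathcal G_0=(AX)\cdot\partial+\frac12\Gamma_*:\partial^2$. On polynomials of degree at most three,

$$e^{t\mathcal G_0}N(X)=\big[N+\tfrac12\Sigma_t:\partial^2N\big](e^{tA}X),\qquad\Sigma_t=\int_0^te^{sA}\Gamma_*e^{sA^T}ds.$$

By (S8), the linear form $(e^{tA}X)_{i+j}-\xi(P_t\varphi)_i$ has $\ell^1$ norm at most $C(1+|j|)(1+t)^{-1/2}$. For a local homogeneous map $N$ of degree $k$, it follows that

$$N(e^{tA}X)=N(\xi)(P_t\varphi)^k+O\big((1+t)^{-1/2}\big).\tag{S13}$$

The error is measured in the unweighted $\ell^1$ norm of the kernel, and it is proportional to the weighted norm of $N$.

Put $\tilde N=N_3+\frac94m(K)\varphi^3$, so that $\tilde N(\xi)=0$. Let $\Xi_t=\frac12\Sigma_t:\partial^2\tilde N$, which is a linear map. At separation $j$, the kernel of $\partial_t\Sigma_t$ is

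$$\tfrac49P_{2t}(0)\,\xi\xi^T+O\big((1+|j|)(1+t)^{-3/2}\big),$$

and it is also uniformly $O((1+t)^{-1})$. Thus $\Xi_t$ has weighted norm $O(\ln(2+t))$. The term $\xi\xi^T$ does not contribute to $\partial_t\Xi_t(\xi)$, because $\partial^2\tilde N(\xi)[\xi,\xi]=6\tilde N(\xi)=0$. Hence

$$\Xi_t(\xi)=\Xi_\infty+O((1+t)^{-1/2})$$

for a constant $\Xi_\infty$. Our second condition on $(g_1,V_1)$ is

$$I_1(g_1,V_1)=-\tfrac12\partial\Gamma_*[\xi]:\partial^2\chi-\Xi_\infty .\tag{S14}$$

By Eq. (4), it ensures that $N_1(\xi)+\Xi_\infty=\mu+O(\varepsilon)$.

**Lemma 5.** Conditions (S10) and (S14) are the same for the quantum model and the TWA.

*Proof.* Work at $(g_*,V_*)$. Since $B$ is affine in each site variable, $\Lambda:\partial^2B=0$. Apply $\Lambda:\partial^2$ to the identity $\partial\chi[AX+\varepsilon B]=-\eta\cdot B+\varepsilon N_3$. This gives

$$2\big((\partial f)\Lambda\big):\partial^2\chi=\varepsilon\Lambda:\partial^2N_3.$$

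By (S2),

$$\tfrac12(\Gamma-D):\partial^2\chi=\tfrac12\partial\Lambda[f]:\partial^2\chi-\tfrac\varepsilon2\Lambda:\partial^2N_3(X).$$

At $X=\xi$ we have $f=O(\varepsilon^2)$. So (S10) is the same in both cases, while the quantum value of $\frac12\partial\Gamma_*[\xi]:\partial^2\chi$ is lower by $\frac12\Lambda:\partial^2N_3(\xi)$.

The quantum $\Sigma_t$ exceeds the TWA one by $\Lambda-e^{tA}\Lambda e^{tA^T}$, whose kernel tends uniformly to that of $\Lambda$. The contribution of $\varphi^3$ to $\Xi_t(\xi)$ is the same in both cases, by (S7). So the quantum $\Xi_\infty$ is higher by $\frac12\Lambda:\partial^2N_3(\xi)$. The two differences cancel in (S14). ∎

Let $N=\tilde N+N_1-\mu\,m(K)\varphi$. By (S13) and (S14), $e^{t\mathcal G_0}N$ has kernel norm $O((1+t)^{-1/2}\ln n)$ for $t\le1/\varepsilon$. This also holds on the torus. There, periodization changes $\Xi_t$ by $O(L^{-3/2}\ln n)$, by (S8) and locality.

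The corrector

$$\chi_3=\int_0^{1/\varepsilon}e^{t\mathcal G_0}N\,dt$$

therefore has kernel norm $O(\varepsilon^{-1/2}\ln n)$ and satisfies $\mathcal G_0\chi_3=-N+O_\prec(\varepsilon^{1/2})$. Each term of $(\mathcal G-\mathcal G_0)\chi_3$ carries a factor $O_\prec(\varepsilon)$, so this difference is also $O_\prec(\varepsilon^{1/2})$.

Set $\Psi=\psi+\varepsilon^2\chi_3$. Then $\Psi-\varphi\prec\varepsilon$, and (S11) becomes

$$\mathcal G\Psi=m(K)[\Delta\Psi-\varepsilon^2U'(\Psi)]+\Delta O_\prec(\varepsilon)+O_\prec(\varepsilon^{5/2}).\tag{S15}$$

## Regularity and mixing of the Langevin equation

In this section, $\varphi$ is the variable of Eq. (8). Fix a small $\delta>0$ and put $b=n^\delta$. Exponents $C$ in $b^C$ do not depend on $\delta$.

Let $\tilde U=U$ on $[-b,b]$. Continue $\tilde U''$ smoothly so that it is nondecreasing in $|s|$ and constant for $|s|\ge2b$, with $|\tilde U^{(k)}|\le Cb^2$ for $2\le k\le5$. Let $\mathcal A$, $\mathcal T_t$ and $\tilde\nu$ be the generator, semigroup and Gibbs measure of Eq. (8) with $\tilde U$ in place of $U$.

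Both potentials lie between $s^2-C\ln^2n$ and $C(s^4+\ln^2n)$. Compare with the Gaussian measure obtained for the potential $s^2$, whose site variance is $O(\ln n)$. By Jensen's inequality, $\nu$ and $\tilde\nu$ have densities at most $e^{C\ln^2n}$ relative to it. Under either measure,

$$\Pr(\|\varphi\|_\infty>s)\le\exp(C\ln^2n-cs^2/\ln n).\tag{S16}$$

With suprema over all configurations and site indices, define

$$\|F\|_*=\sup|F|+\varepsilon^{-2}\sup|\partial F|+\varepsilon^{-4}\sup\big(|\Delta\partial F|+|\partial^2F|+|\partial^3F|\big).$$

**Lemma 6.** (a) $\|\mathcal T_tF\|_*\le b^C\|F\|_*$ for all $t\ge0$.

(b) For $T=2b/\varepsilon^2$ and $\|\varphi\|_\infty\le b^{1/4}$, we have $|\mathcal T_TF(\varphi)-\tilde\nu(F)|\le e^{-cb}\sup|F|$.

*Proof of (a).* Let $t_0=c\,\varepsilon^{-2}b^{-2}$ with $c$ small, and let $|k|_t=\|k\|_1+(1+t)\|k\|_\infty$. For $s\le t\le t_0$, (S8) gives

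$$|P_{t-s}m(K)k|_t\le C|k|_s,\qquad|kk'|_s\le\frac{|k|_s|k'|_s}{1+s},\qquad|\Delta P_s\delta_i|_s\le\frac C{1+s}.$$

Differentiate the Duhamel form of the equation with respect to the initial values. The term containing $\tilde U''$ is absorbed, since $C\varepsilon^2b^2t_0\le1/2$. This gives $|\partial_i\varphi_t|_t\le C$.

The remaining derivatives have source terms of norm at most $C\varepsilon^2b^2/(1+s)$. Thus, with $\Delta_i$ acting on the index $i$,

$$|\Delta_i\partial_i\varphi_t-\Delta P_t\delta_i|_t+|\partial_i\partial_j\varphi_t|_t+|\partial_i\partial_j\partial_k\varphi_t|_t\le C\varepsilon^2b^2\ln n.\tag{S17}$$

The chain rule and the $\ell^1$ part of these bounds prove (a) for $t\le t_0$. Applying this twice covers $t\le2t_0$.

For later times we use Bismut's shift argument [21]. Given a field $k$, put $k_t=(1-t/t_0)P_tk$ and

$$\upsilon_t=\tfrac32m(K)^{-1/2}\Big\{\varepsilon^2m(K)\big[\tilde U'(\varphi_t+k_t)-\tilde U'(\varphi_t)\big]-P_tk/t_0\Big\}.$$

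The process $\varphi_t+k_t$ solves the equation with noise $dW+\upsilon\,dt$. By Girsanov's theorem,

$$\mathcal T_{t_0}F(\varphi+k)=\mathbf E\Big[F(\varphi_{t_0})\exp\Big(-\int_0^{t_0}\upsilon\cdot dW-\tfrac12\int_0^{t_0}\|\upsilon\|_2^2\,dt\Big)\Big].$$

At $k=0$ we have $\upsilon=0$. Its first three derivatives in directions of unit sup norm satisfy

$$\int_0^{t_0}\|\cdot\|_2^2\,dt\le Ct_0L^2(\varepsilon^2b^2)^2\le Cb^2.$$

The corresponding derivatives of $\mathcal T_{t_0}F$ are therefore at most $Cb^3\sup|F|$.

Now evolve for a further time $t_0$ and use the sup-norm part of the flow bounds. At time $t_0$, the first derivative of the flow is at most $b^C\varepsilon^2$. Its Laplacian and the higher derivatives are at most $b^C\varepsilon^4$, by (S17). Hence $\|\mathcal T_{2t_0}F\|_*\le b^C\sup|F|$, which proves (a) for $t\ge2t_0$.

*Proof of (b).* Bauerschmidt and Dagallier prove a log-Sobolev inequality for the lattice $\Phi^4_2$ measure on a fixed torus, for every coupling and mass, uniformly in $\varepsilon$ [22, Theorem 1.1(i) and the remarks following it]. It implies

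$$\mathrm{Var}_\nu F\le C\varepsilon^{-2}\,\nu(\|\partial F\|_2^2).$$

Their theorem is stated at $h=0$. Its Hessian estimate [22, Sec. 2] holds for arbitrary external fields, and $h$ only shifts that field, so the same constant applies. Our counterterm differs from theirs by a bounded amount. This is covered by the monotonicity of the susceptibility in the mass.

Apply the inequality to $F$ times a Lipschitz cutoff that equals one for $\|\varphi\|_\infty\le b-1$ and zero for $\|\varphi\|_\infty\ge b$. On its support, $d\tilde\nu/d\nu$ is a constant close to one. With (S16), we obtain

$$\mathrm{Var}_{\tilde\nu}F\le C\varepsilon^{-2}\tilde\nu(\|\partial F\|_2^2)+e^{-b}\sup|F|^2.$$

Since $m\ge c$, Gronwall's lemma gives

$$\mathrm{Var}_{\tilde\nu}(\mathcal T_tF)\le(e^{-c\varepsilon^2t}+e^{-b})\sup|F|^2.$$

The Bakry-Émery curvature of $\mathcal A$ is at least $-C\varepsilon^2\ln n$, because $\tilde U''\ge-\mu$. At $t_1=\varepsilon^{-2}/\ln n$, Wang's Harnack inequality [23] therefore states that

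$$(\mathcal T_{t_1}F_1(\varphi))^2\le\mathcal T_{t_1}F_1^2(\varphi')\,\exp(C\|\varphi-\varphi'\|_2^2/t_1)$$

for bounded $F_1$. Take $F_1=\mathcal T_{T-t_1}F-\tilde\nu(F)$. Average $\varphi'$ over $\{\|\varphi'\|_\infty\le b^{1/4}\}$, which has $\tilde\nu$-measure at least $1/2$. The exponential factor is at most $\exp(C\sqrt b\ln n)$, while $\tilde\nu(F_1^2)\le e^{-cb}\sup|F|^2$. This proves (b). ∎

## Proof of Theorems 1 and 2

*Comparison of generators.* We claim that

$$\mathcal G[F(\Psi)]-(\mathcal AF)(\Psi)\prec\varepsilon^{5/2}\|F\|_*.\tag{S18}$$

Take $\|F\|_*=1$. A jump $\varepsilon\zeta$ changes $\Psi$ by $\varepsilon\eta(K)\cdot\zeta$ plus a field of $\ell^1$ norm $O_\prec(\varepsilon^2)$. The total absolute jump rate is $O(nL^2)=O(\varepsilon^{-4})$. Expand $F$ in (S1).

- At first order, insert (S15) and sum by parts. The error is $O_\prec(L^2\varepsilon^4\varepsilon+L^2\varepsilon^2\varepsilon^{5/2})=O_\prec(\varepsilon^{5/2})$.
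- At second order, replace the jump by its leading part and the rates by their values at the critical point. The error is $O_\prec(\varepsilon^{-4}\varepsilon^3\varepsilon^4)=O_\prec(\varepsilon^3)$. By (S7), the main term is $\frac29m(K):\partial^2F$.
- The third-order remainder is also $O_\prec(\varepsilon^{-4}\varepsilon^3\varepsilon^4)$.

Replacing $U$ by $\tilde U$ matters only if $\|\Psi\|_\infty>b$. By Lemma 4, this event has probability below every power of $1/n$. This proves (S18).

*Static averages.* Apply (S18) to $\mathcal T_tF$, take expectations, and integrate over $0\le t\le2b/\varepsilon^2$. The term containing $\mathcal G$ vanishes by stationarity. Lemmas 4 and 6 then give

$$|\mathbb EF(\Psi)-\tilde\nu(F)|\le b^C\varepsilon^{1/2}\|F\|_*.\tag{S19}$$

*Identification of the observable.* Apply Lemma 1 to $\Phi((e^{tA}Y)^z)$. Its noise size and its drift error are both $O_\prec(\varepsilon e^{-t/3})$, so $\Phi(Y^z)\prec\varepsilon$. Since $\omega$ is smooth and $\xi^z(1)=1$, it follows that

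$$\Phi(X^z)-\Phi(\Psi)\prec\varepsilon.$$

In the quantum case, $s^z=\pm\sqrt3$ is measured by $(1\pm\hat\sigma^z/\sqrt3)/2$. It is therefore a projective measurement of $\hat\sigma^z$ followed by bounded, centered and conditionally independent readout noise. This noise contributes $O(\varepsilon)$ to $\Phi(X^z)$ in every $L^p$.

All versions of $\Phi$ are $O_\prec(1)$, including those under $\nu$ and $\tilde\nu$. We may thus cut off $G_1$ and $G_2$ smoothly at $|\Phi|=b$, with an error below every power of $1/n$. Then $F_k=G_k\circ\Phi$ satisfies $\|F_k\|_*\le b^C$.

*Two-time correlations.* Let $\|O\|_\rho^2=\mathrm{Tr}\,\rho\,O^\dagger O$. By the Kadison-Schwarz inequality and stationarity, $e^{s\mathcal L^\dagger}$ contracts this norm, and $\|\mathrm{Op}(F)\|_\rho\le\|F\|_{L^2}$.

Write $\mathrm{Op}(F)=\Omega^\dagger F\Omega$ with a Naimark isometry $\Omega$. Expanding the square shows that $\|F_k(X^z)\Omega-\Omega G_k(\hat\Phi)\|_\rho^2$ is the mean square readout error of $G_k$. Hence

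$$\|F_k(\Psi)\Omega-\Omega G_k(\hat\Phi)\|_\rho\le b^C\varepsilon.\tag{S20}$$

Next, differentiate $e^{s\mathcal L^\dagger}\mathrm{Op}[(\mathcal T_{nt-s}F_2)(\Psi)]$ with respect to $s$. Equation (S18) and Lemma 6(a) give

$$\big\|e^{nt\mathcal L^\dagger}\mathrm{Op}[F_2(\Psi)]-\mathrm{Op}[(\mathcal T_{nt}F_2)(\Psi)]\big\|_\rho\le b^C\varepsilon^{1/2}.\tag{S21}$$

Combine (S20) and (S21) by the Cauchy-Schwarz inequality, and then apply (S19) to $F_1\,\mathcal T_{nt}F_2$:

$$\mathcal C(t)=\mathbb E\big[(F_1\,\mathcal T_{nt}F_2)(\Psi)\big]+O(b^C\varepsilon^{1/2})=\tilde\nu(F_1\,\mathcal T_{nt}F_2)+O(b^C\varepsilon^{1/2}).$$

The same argument applies to the TWA, with $\mathrm{Op}$ and $\Omega$ replaced by the identity. By Lemma 5, it applies at the same $g$ and $V$.

*Removal of the truncation.* By (S16), $\nu$ and $\tilde\nu$ differ in total variation by less than every power of $1/n$. The two Langevin processes, started at the same point, agree until $\|\varphi\|_\infty$ reaches $b$. The probability that this happens before time $nt$ is also below every power of $1/n$. To see this, apply (S16) at level $b/2$ on a time grid of spacing $1/n$. Between grid points, use the Gaussian tails of the noise and the $O(b)$ bound on the drift before exit.

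The last expectation therefore equals $\mathcal C_{\rm A}(t)$ up to a negligible error. Since $\varepsilon^{1/2}=n^{-1/4}$ and $\delta$ is arbitrary, Theorem 2 follows. Theorem 1 follows from it by the triangle inequality. ∎
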